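\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \A {\mathcal{A}}
\def \J {\mathcal{J}}
\def \K {\mathcal{K}}
\def \P {\mathcal{P}}
\def \Bad {{\rm Bad}}
\def \gap {{\rm gap}}
\def \eps {\varepsilon}

\begin{document}
\title[Peres--Schlag sets and Schmidt's game]{Peres--Schlag sets and Schmidt's game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of Peres and Schlag produces sets of badly approximable numbers of full Hausdorff dimension, and Moshchevitin asked whether they are winning for Schmidt's game. It is shown that in general they are not. For suitable targets, three of the four sets on his list fail to be winning, even after any polynomial weakening of the defining inequality. In the homogeneous case an exact criterion is obtained: for regularly decreasing $\eps_k$ and decreasing $\delta_k$, the set $\{\theta:\liminf \|n_k\theta\|/\delta_k>0\}$ is winning for all sequences with $n_{k+1}/n_k\ge 1+\eps_k$ if and only if $\log\delta_k/\log\eps_k\to\infty$.

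Moreover, a sequence is constructed for which $\liminf\|n_k\theta\|/\eps_k=0$ for every real $\theta$, where now $\eps_k$ is the relative distance from $n_k$ to its neighbours. This cannot happen with $\eps_k^A$, $A>1$, in place of $\eps_k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $t=(t_k)$ and $\delta=(\delta_k)$ be sequences of positive numbers and let $\eta=(\eta_k)$ be a sequence of real numbers, called {\it targets}. The associated set of {\it badly approximable numbers} is
$$\Bad(t,\delta,\eta)=\Big\{\theta\in\R:\ \liminf_{k\to\infty}\frac{\|t_k\theta-\eta_k\|}{\delta_k}>0\Big\},$$
where $\|\cdot\|$ is the distance to the nearest integer. In the {\it homogeneous} case, when all targets vanish, we write $\Bad(t,\delta)$. Such sets are often Lebesgue null, and there are two standard ways of showing that they are nevertheless large. One is to prove that they have full Hausdorff dimension. The other is to prove that they are {\it winning} for the game of Schmidt \cite{S}. The second property implies the first, and it has the advantage of being stable under intersections.

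Erd\H{o}s \cite{E} asked whether for every lacunary sequence $(n_k)$ some orbit $(n_k\theta)$, with $\theta$ irrational, fails to be dense modulo $1$. Pollington \cite{P} and de Mathan \cite{dM} showed that this is so, and Katznelson \cite{K} connected the quantitative form of the problem with colourings of the integers. Peres and Schlag \cite{PS} used the local lemma to prove that if $n_{k+1}/n_k\ge 1+\eps$ with $\eps<1/4$, then
$$\inf_k\|n_k\theta\|\ge \frac{c\,\eps}{\log(1/\eps)}$$
for some $\theta$, with an absolute constant $c>0$. For lacunary $t$ and constant $\delta$ the set $\Bad(t,\delta,\eta)$ is winning for all targets, see \cite{BFK}.

The argument of Peres and Schlag also applies to sequences which are not lacunary. The survey \cite[Section 1.5]{M4} lists four applications, each valid for arbitrary targets $\eta_q$ (see also \cite{M1,M2,M3}). They concern the sets of $\theta$ for which the following quantities have positive lower limit as $q\to\infty$:
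\begin{enumerate}
\item[(A)] $q(\log q)^2\,\|q\theta_1\|\,\|q\theta-\eta_q\|$, where $\theta_1$ is badly approximable;
\item[(B)] $\max\{(q\log q)^a\|q\theta_1-\eta_0\|,\ (q\log q)^{1-a}\|q\theta-\eta_q\|\}$, where $0<a<1$ and $\theta_1$ satisfies a Diophantine condition;
\item[(C)] $q\log q\,\|q^2\theta-\eta_q\|$;
\item[(D)] $\sqrt q\log q\,\|s_q\theta-\eta_q\|$, where $(s_q)$ enumerates the integers $2^i3^j$.
\end{enumerate}
To these one should add the general result of \cite{M1} on sublacunary sequences, which concerns
\begin{enumerate}
\item[(E)] $q^\kappa\log q\,\|t_q\theta\|$, where $0<\kappa<1$ and $t_{q+1}/t_q\ge 1+q^{-\kappa}$.
\end{enumerate}

In \cite[Section 1.6]{M4} Moshchevitin records that the sets (A)--(D) have full dimension but are not known to be winning, and he proposes to determine the winning properties of the sets arising from the Peres--Schlag method. He adds that he knows no natural set of badly approximable numbers which has full dimension and is not winning. The parallel question for the Badziahin--Pollington--Velani theorem was answered positively by An \cite{An}. Badziahin and Harrap \cite{BH} later introduced Cantor-winning sets to capture the intersection properties of constructions of this kind; their relation to Schmidt's game is studied in \cite{BHNS}.

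We show that for the Peres--Schlag method the general answer is negative. For suitable targets none of the sets (A), (B), (C) is winning, and for a suitable sequence of integers neither is (E). The logarithms play no role in this: in (A), (C) and (E) the conclusion persists when the weight is replaced by any power of $q$. In the homogeneous case we find the exact threshold. Under mild regularity assumptions, the condition $n_{k+1}/n_k\ge1+\eps_k$ forces $\Bad(n,\delta)$ to be winning precisely when $\delta_k$ is smaller than every power of $\eps_k$. We also give an explicit homogeneous example of a null set of full dimension which is not winning.

These results come from Cantor sets of small dimension. At the critical order $\delta_k\approx\eps_k$ we prove that Cantor sets of dimension arbitrarily close to $1$ already cause an obstruction. This settles the local form of the problem of Erd\H{o}s, in which each term $n_k$ is measured against its own gap $\eps_k$. One can always have $\|n_k\theta\|\gg\eps_k^A$ with $A>1$, but not always $\|n_k\theta\|\gg\eps_k$, and not even $\|n_k\theta\|\gg\eps_k(\log(1/\eps_k))^{-o(1)}$.

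We do not decide whether (D) is winning, nor whether (A)--(C) are winning when all the targets vanish. Nor do we determine the right order in the theorem of Peres and Schlag for a fixed $\eps$.

In Section 2 we recall Schmidt's game and describe the Cantor sets into which the opponent can force its outcome. Section 3 deals with moving targets and Section 4 with the homogeneous case. In Section 5 we treat Cantor sets of large dimension and local gaps. A counting result, which supplies all the dimension statements that we prove, is established in the Appendix.

Logarithms without a base are natural. The length of an interval $I$ and the cardinality of a finite set $I$ are both written $|I|$. A {\it dyadic block} of $t$ is a set of indices of the form $\{k:2^j\le t_k<2^{j+1}\}$ with $j\in\Z$.

\section{Preliminaries}

Let $0<\alpha,\beta<1$. In the {\it $(\alpha,\beta)$-game} Bob begins by choosing a compact interval $B_0$. Once $B_i$ is given, Alice chooses a compact interval $A_i\subseteq B_i$ of length $\alpha|B_i|$, and Bob chooses a compact interval $B_{i+1}\subseteq A_i$ of length $\beta|A_i|$. The point common to all the $B_i$ is the {\it outcome}. A set $W\subseteq\R$ is {\it $\alpha$-winning} if for every $\beta$ Alice can force the outcome to lie in $W$, and it is {\it winning} if it is $\alpha$-winning for some $\alpha$. A subset of a non-winning set is non-winning. In particular our negative results remain true if $\liminf$ is replaced by $\inf$ in the definition of $\Bad$.

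\begin{de}
Let $b\ge2$ be an integer. A nonempty closed set $E\subseteq\R$ is {\it $b$-invariant} if $E+\Z=E$ and $bE\subseteq E$. Let $N(E,r)$ be the least number of closed intervals of length $r$ which cover $E$ modulo $1$. We say that $E$ has {\it exponent} $s$ if there is $C$ such that $N(E,r)\le Cr^{-s}$ for $0<r\le1$.
\end{de}

For $h\in\N$ put
$$F_h=\Big\{\sum_{i\ge0}d_i10^{-ih^2-h}:\ d_i\in\{0,1,\dots,10^h-1\}\Big\},\qquad E_h=\bigcup_{0\le j<h^2}(10^jF_h+\Z).$$
Thus $F_h$ is a compact subset of $[0,1]$, and $F_h\subseteq E_h$. The next lemma is a form of the familiar fact, going back to \cite{S}, that a player of the game can prescribe digits.

\begin{lem}\label{bob}
Let $C_h=h^210^{2h}$. The following hold:
\begin{enumerate}
\item $E_h$ is $10$-invariant. For $0<r\le1$ the set $F_h$ is covered by at most $C_hr^{-1/h}$ intervals of length $r$, and $N(E_h,r)\le C_hr^{-1/h}$.
\item If $\alpha\ge2\cdot10^{-h}$, then every $\alpha$-winning set meets $F_h$. Hence a set which is disjoint from $F_h$ for all large $h$ is not winning.
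\end{enumerate}
\end{lem}
\begin{proof}
(1). Invariance follows from $10^{h^2}F_h\subseteq F_h+\Z$. Fixing $d_0,\dots,d_{n-1}$ confines a point of $F_h$ to an interval of length $10^{-nh^2}$. So $F_h$ is covered by at most $10^hr^{-1/h}$ intervals of length $r$. Applying this with $10^{-h^2}r$ in place of $r$, and dilating by $10^j$ for $0\le j<h^2$, we get the bound for $E_h$.

(2). Let $\beta=10^{-h^2}/\alpha<1$. Bob starts with $B_0=[0,1]$. Suppose that $B_i=[x_i,x_i+10^{-ih^2}]$, and let $u=10^{-ih^2-h}$. Since $|A_i|\ge2u$, there is an integer $0\le d_i<10^h$ with $[x_i+d_iu,\,x_i+(d_i+1)u]\subseteq A_i$. Bob sets $x_{i+1}=x_i+d_iu$ and $B_{i+1}=[x_{i+1},x_{i+1}+10^{-(i+1)h^2}]$. This move is legal, and the outcome lies in $F_h$.
\end{proof}

The following pigeonhole argument is the one behind the Dirichlet theorem for Cantor sets of Broderick, Fishman and Reich \cite{BFR}.

\begin{lem}\label{pigeon}
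Let $E$ be $b$-invariant, $\theta\in E$, $r>0$, and let $I$ be a finite set of nonnegative integers. The number of pairs $m<n$ in $I$ with $\|(b^n-b^m)\theta\|\le r$ is at least
$$\frac{|I|}2\Big(\frac{|I|}{N(E,r)}-1\Big).$$
In particular there is such a pair when $|I|>N(E,r)$.
\end{lem}
\begin{proof}
Assign each $n\in I$ to an interval of a minimal cover which contains $b^n\theta$ modulo $1$. If the $i$-th interval receives $x_i$ indices, there are at least $\sum_i x_i(x_i-1)/2$ pairs. Now apply the Cauchy--Schwarz inequality.
\end{proof}

For $\tau>0$ let
$$D_\tau(t,\delta)=\sup_{j\in\Z}\ \sum_{2^j\le t_k<2^{j+1}}\delta_k^\tau .$$
Note that if $0<\eps_k\le1$ and $t_{k+1}/t_k\ge1+\eps_k$ for all $k$, then
\begin{equation}\label{block}
D_1(t,(\eps_k))\le2 .
\end{equation}
Indeed $\eps_k\le\log_2(1+\eps_k)$, so the indices of a dyadic block other than the last one contribute at most $1$.

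The next statement is a variant of known results \cite{PS,M1,BV}. Its proof is given in the Appendix.

\begin{thm}\label{dim}
Let $t_k\to\infty$ and $0<\delta_k\le1$. If $D_\tau(t,\delta)<\infty$ for some $\tau<1$, then $\Bad(t,\delta,\eta)$ has Hausdorff dimension $1$ for every $\eta$.
\end{thm}

\section{Winning: moving targets}

In this section we answer the question for the sets (A), (B) and (C). All three are covered by one statement.

\begin{thm}\label{targets}
Suppose that $0<t_k\le k^C$ for some $C$ and all $k\ge2$. Then there are targets $\eta$ such that for every $A>0$ the set $\Bad(t,(k^{-A}),\eta)$ is not winning.
\end{thm}
\begin{proof}
Take a sequence $(h_i)$ in which every positive integer occurs infinitely often, and integers $Q_i\ge C_{h_i}^2$ with $Q_{i+1}>2Q_i$. Fix $i$ and write $h=h_i$. By Lemma \ref{bob}(1), $F_h$ is covered by $Q_i$ intervals of length $Q_i^{-h/2}$. Index them by the integers $k\in(Q_i,2Q_i]$, let $\theta_k$ be their left endpoints, and set $\eta_k=t_k\theta_k$. For the remaining indices set $\eta_k=0$.

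Let $\theta\in F_h$. For each $i$ with $h_i=h$ there is $k\in(Q_i,2Q_i]$ with
$$\|t_k\theta-\eta_k\|\le k^CQ_i^{-h/2}\le2^{h/2}k^{C-h/2}.$$
Hence $F_h$ is disjoint from $\Bad(t,(k^{-A}),\eta)$ whenever $h>2(A+C)$, and Lemma \ref{bob}(2) applies.
\end{proof}

\begin{cor}\label{ABC}
Let $\theta_1\in\R$ and $0<a<1$. For each of (A), (B), (C) there are targets for which the corresponding set is not winning.
\end{cor}
\begin{proof}
The set (A) is contained in $\Bad((q),(q^{-2}),\eta)$, and the set (C) in $\Bad((q^2),(q^{-2}),\eta)$. So these two cases follow at once from Theorem \ref{targets}.

For (B) take $\eta_0=0$ and $a<a'<1$. Divide the circle into at most $2Q^{a'}$ arcs of length at most $Q^{-a'}$. One of them contains at least $Q^{1-a'}/2$ of the points $q\theta_1$, $0\le q\le Q$, counted with multiplicity. Taking differences, we find at least $Q^{1-a'}/2-1$ integers $1\le q\le Q$ with $\|q\theta_1\|\le Q^{-a'}$. Therefore the solutions $q_1<q_2<\cdots$ of $\|q\theta_1\|\le q^{-a'}$ satisfy $q_k\le k^C$ for some $C$ and all $k\ge2$. Along $(q_k)$ the first entry of the maximum in (B) tends to $0$, and $(q_k\log q_k)^{1-a}\le k^{2C}$. Thus the set (B) is contained in $\Bad((q_k),(k^{-2C}),(\eta_{q_k}))$. Choose the $\eta_{q_k}$ by Theorem \ref{targets}.
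\end{proof}

\section{Winning: homogeneous case}

In this section we determine when a lower bound on the ratios of a sequence guarantees the winning property. The freedom of choosing targets is no longer available, and its place is taken by Lemma \ref{pigeon}.

\subsection{The criterion}

Call a sequence $(\eps_k)$ in $(0,1]$ {\it regular} if it is nonincreasing, tends to $0$, and for some $c>0$ satisfies $k\eps_k\ge c$ and $\eps_{2k}\ge c\,\eps_k$ for all $k$. Examples are $\eps_k=k^{-\kappa}$ with $0<\kappa\le1$.

\begin{thm}\label{criterion}
Let $(\eps_k)$ be regular and let $(\delta_k)$ be a nonincreasing sequence in $(0,1]$. The following are equivalent:
\begin{enumerate}
\item $\log\delta_k/\log\eps_k\to\infty$.
\item $\Bad(t,\delta,\eta)$ is $\frac13$-winning for all $\eta$ and all positive real sequences with $t_{k+1}/t_k\ge1+\eps_k$.
\item $\Bad(n,\delta)$ is winning for all sequences of positive integers with $n_{k+1}/n_k\ge1+\eps_k$.
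\end{enumerate}
\end{thm}

The proof rests on two propositions. The first gives a strategy for Alice, by a weight argument in the manner of Erd\H{o}s and Selfridge \cite{ES}.

\begin{prop}\label{alice}
Let $t_k\to\infty$ and $0<\delta_k\le1$. If $D_\tau(t,\delta)<\infty$ for every $\tau>0$, then $\Bad(t,\delta,\eta)$ is $\frac13$-winning for every $\eta$.
\end{prop}
\begin{proof}
Fix $\beta$, put $\lambda=\beta/3$, and define $\tau>0$ by $\lambda^\tau=2/3$. Let $0<c\le\lambda/6$ be a small constant. After discarding finitely many $k$ we may assume that $t_k|B_0|>1/2$ for all $k$. Let $i(k)\ge1$ be the integer with
$$\lambda/2<t_k|B_{i(k)}|\le1/2 .$$
We shall keep the outcome at distance at least $c\delta_k/t_k$ from the set $R_k=(\Z+\eta_k)/t_k$, for every $k$.

The points of $R_k$ are at least $2|B_{i(k)}|$ apart. So at most one of them is within distance $|B_{i(k)}|/3$ of $B_{i(k)}$, and the others are harmless because $|B_{i(k)}|/3>c\delta_k/t_k$. If this point exists, call it $x_k$ and declare $k$ {\it active} from stage $i(k)$ on. The index $k$ ceases to be active after the first stage $i\ge i(k)$ at which $A_i$ has distance at least $|B_i|/6$ from $x_k$. Put
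$$w_k(i)=\Big(\frac{c\delta_k}{t_k|B_i|}\Big)^\tau,\qquad \Phi_i=\sum_{k\text{ active at stage }i}w_k(i).$$

Every real number has distance at least $|B_i|/6$ from one of the two outer thirds of $B_i$. Alice chooses as $A_i$ an outer third which deactivates at least half of the weight $\Phi_i$. We have $w_k(i+1)=\frac32w_k(i)$ and $w_k(i(k))\le(2c/\lambda)^\tau\delta_k^\tau$. Moreover the indices with a given value of $i(k)$ lie in at most $\log_2(1/\lambda)+2$ dyadic blocks. Hence
$$\Phi_{i+1}\le\tfrac34\Phi_i+C'c^\tau$$
with $C'$ independent of $i$ and $c$. As $\Phi_0=0$, for small $c$ we get $\Phi_i\le4C'c^\tau\le6^{-\tau}$ for all $i$.

Since $w_k(i)\to\infty$, each active index is eventually deactivated. At the stage $i$ when this happens, $w_k(i)\le6^{-\tau}$, that is, $c\delta_k/t_k\le|B_i|/6$. Thus the outcome $\theta$ satisfies $\|t_k\theta-\eta_k\|\ge c\delta_k$.
\end{proof}

The second proposition constructs the sequences for which Bob wins.

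\begin{prop}\label{construct}
Let $(\eps_k)$ be regular and let $\K\subseteq\N$ be infinite. There is a sequence of positive integers with $n_{l+1}/n_l\ge1+\eps_l$ for all $l$, and there are constants $C_h'$, with the following property. For every $h$ and every $\theta\in E_h$ there are infinitely many $k\in\K$ such that
$$\min_{k/2<l\le k}\|n_l\theta\|\le C_h'\,\eps_k^{(h-1)/3}.$$
\end{prop}
\begin{proof}
Let $M,N\in\N$. For $M\le m<n\le M+N$ put
$$x_{m,n}=3N+2(n-m),\qquad g_{m,n}=\Big\lceil\frac{x_{m,n}}{1-10^{m-n}}\Big\rceil\le7N,$$
and let $S(M,N)$ be the set of the integers $g_{m,n}(10^n-10^m)$. The integer attached to $(m,n)$ lies in
$$10^n[x_{m,n},x_{m,n}+1)\subseteq10^n(3N,6N).$$
For a fixed $n$ the values $x_{m,n}$ differ by at least $2$. Therefore consecutive elements of $S(M,N)$ have ratio at least $1+1/(6N)$. Also $|S(M,N)|\le N^2$.

Suppose that $N\ge C_h$, and let $r=(C_h/N)^h$. Then $N(E_h,r)\le N$. By Lemma \ref{pigeon} with $I=\{M,\dots,M+N\}$, for every $\theta\in E_h$ there is $q\in S(M,N)$ with
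\begin{equation}\label{hit}
\|q\theta\|\le7Nr=7C_h^hN^{1-h}.
\end{equation}

We build $(n_l)$ in stages, starting from $n_1=1$. Let $(h_i)$ take every value in $\N$ infinitely often. At stage $i$, suppose that $n_1,\dots,n_{k'}$ are defined. Take $k\in\K$ with $k>2k'$, and put $N=\lfloor\eps_k^{-1/3}\rfloor$. If $k$ is large enough, then by regularity
$$N\ge C_{h_i},\qquad N^2<k/2,\qquad \eps_l\le\eps_k/c\le1/(6N)\quad\text{for all }l\ge k/2.$$
The cardinality $\nu$ of $S(M,N)$ does not depend on $M$. Put $n_l=2n_{l-1}$ for $k'<l\le k-\nu$. Then take $M$ so large that $\min S(M,N)\ge2n_{k-\nu}$, and let $n_{k-\nu+1}<\dots<n_k$ be the elements of $S(M,N)$. The condition on the ratios holds, and the required estimate follows from \eqref{hit}, because $N\ge\eps_k^{-1/3}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(1)$\Rightarrow$(2): Since $\sum\eps_k=\infty$, we have $t_k\to\infty$. For each $\tau>0$ the inequality $\delta_k^\tau\le\eps_k$ holds for all large $k$. So $D_\tau(t,\delta)<\infty$ by \eqref{block}, and Proposition \ref{alice} applies.

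(2)$\Rightarrow$(3) is obvious.

(3)$\Rightarrow$(1): If (1) fails, then for some $A>0$ the set $\K=\{k:\delta_k\ge\eps_k^A\}$ is infinite. Let $(n_l)$ be given by Proposition \ref{construct}. For $k\in\K$ and $l\le k$ we have $\delta_l\ge\eps_k^A$. Hence $E_h\cap\Bad(n,\delta)=\emptyset$ for $h>3A+1$. By Lemma \ref{bob}(2), $\Bad(n,\delta)$ is not winning.
\end{proof}

\subsection{Examples}

We first return to the set (E).

\begin{cor}\label{sublac}
Let $0<\kappa\le1$. There is a sequence of positive integers with $n_{k+1}/n_k\ge1+k^{-\kappa}$ such that, for every $A>\kappa$, the set $\Bad(n,(k^{-A}))$ has full Hausdorff dimension and is not winning. In particular, for $\kappa<1$ the set (E) of this sequence is not winning.
\end{cor}
\begin{proof}
Apply Proposition \ref{construct} with $\eps_k=k^{-\kappa}$ and $\K=\N$. Then $\Bad(n,(k^{-A}))$ misses $E_h$ for $h>3A/\kappa+1$, so it is not winning. Its dimension is $1$ by \eqref{block} and Theorem \ref{dim} with $\tau=\kappa/A$. Finally, it contains the set (E).
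\end{proof}

The next set consists of the numbers whose decimal expansions do not repeat long blocks too early. It involves no auxiliary choices.

\begin{ex}\label{natural}
For $1<A<2$ the set
$$X_A=\Big\{\theta:\ \liminf_{n\to\infty}\ n^A\min_{0\le m<n}\|(10^n-10^m)\theta\|>0\Big\}$$
is Lebesgue null, has full Hausdorff dimension, and is not winning.
\end{ex}
\begin{proof}
Give the integer $10^n-10^m$ the weight $\delta=n^{-A}$. A dyadic block contains such integers for at most one value of $n$, hence at most $n$ of them. So $D_{1/A}\le1$, and Theorem \ref{dim} gives the dimension.

If $\theta\in E_h$ and $N\ge C_h$, then by Lemma \ref{pigeon} there are $N\le m<n\le2N$ with $\|(10^n-10^m)\theta\|\le(C_h/N)^h$. Thus $X_A\cap E_h=\emptyset$ for $h\ge2$, and $X_A$ is not winning.

Let $A<A'<2$ and $\ell=\lceil A'\log_{10}N\rceil$. For random $\theta\in[0,1]$ consider the first $\ell$ digits of the fractional parts of $10^n\theta$, for the multiples $n$ of $\ell$ in $[N,2N]$. These are about $N/\ell$ independent words, uniformly distributed over at most $10N^{A'}$ values. The probability that they are all distinct tends to $0$ as $N\to\infty$. So for almost every $\theta$ and infinitely many $N$ there are $N\le m<n\le2N$ with $\|(10^n-10^m)\theta\|\le N^{-A'}$. Such $\theta$ are not in $X_A$.
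\end{proof}

\begin{ques}
Is the set (C) winning when all the targets are zero? Is the set (D) winning?
\end{ques}

\section{Thick Cantor sets and local gaps}

In this section we work at the critical order, and we replace $E_h$ by an arbitrary invariant set of exponent less than $1$. For a set $S$ of positive integers and $n\in S$ define the {\it local gap}
$$\gap_S(n)=\min\Big(\{1\}\cup\{|\log(n'/n)|:n'\in S,\ n'\ne n\}\Big).$$

\subsection{Lacunary sets on invariant Cantor sets}

\begin{thm}\label{thick}
Let $b\ge10$, let $E$ be a $b$-invariant set of exponent $s\in(0,1)$, and let $\gamma<1/s-1$. For every sufficiently small $\eps>0$ there is a finite set of integers
$$S\subseteq\bigcup_{m\ge1}b^m[1/6,2/3]$$
such that $\gap_S(n)\ge\eps$ for all $n\in S$, and
$$\min_{n\in S}\|n\theta\|\le\eps\,(\log(1/\eps))^{-\gamma}\qquad\text{for all }\theta\in E.$$
\end{thm}

The multipliers $g_{m,n}$ of Section 4 are of no use here, since their cost exceeds the gain from Lemma \ref{pigeon} when $s\ge1/2$. Instead we divide $b^n-b^m$ by many integers $p$. The following lemma shows that the quotients can be kept apart.

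For a large integer $H$ put
$$P=2b^H,\qquad J=\lceil\log_b(20H)\rceil,\qquad L=\lfloor H/J\rfloor,\qquad \J=\{J,2J,\dots,LJ\},$$
and let $\rho_j=1-b^{-j}\in[0.9,1)$.

\begin{lem}\label{separate}
There are sets $\P_j\subseteq[P,2P)\cap\Z$, $j\in\J$, with $|\P_j|\ge P/2$, such that for any two distinct pairs $(j,p)$, $(j',p')$ with $p\in\P_j$ and $p'\in\P_{j'}$,
$$\Big|\log\frac{\rho_j}{p}-\log\frac{\rho_{j'}}{p'}\Big|\ge\frac1{54HP}.$$
\end{lem}
\begin{proof}
Let $w=1/(18H)$. For distinct $j,j'\in\J$ put $u=|\rho_{j'}/\rho_j-1|$. Then
$$0.9\,b^{-H}\le u\le b^{-J}/0.9,$$
so $Pu\ge1$ and $u\le w$. If $|p/\rho_j-p'/\rho_{j'}|<w$ for some integers $p$ and $p'$, then $\|pu\|<w$. The number of integers $p\in[P,2P)$ with this last property is at most
$$(Pu+2)(2w/u+1)\le9wP.$$
Let $\P_j$ consist of the integers $p\in[P,2P)$ which do not have it for any $j'\ne j$. At most $9wHP=P/2$ integers are removed. The numbers $p/\rho_j$, with $j\in\J$ and $p\in\P_j$, lie in $[P,3P]$ and differ pairwise by at least $w$. So their logarithms differ by at least $w/(3P)$.
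\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Put $\eps_H=1/(60HP)$, and let $H$ be the largest integer with $\eps_H\ge\eps$. Then $\eps_H\le2b\eps$ and $H\asymp\log(1/\eps)$, with constants depending on $b$. Let $N(E,r)\le Cr^{-s}$ for $0<r\le1$, and define $r$ and $\delta$ by
$$Cr^{-s}=\frac{L}{1+16\log b},\qquad \delta=\frac rP .$$
Since $L\asymp H/\log H$, for small $\eps$ we have $r<1$ and
$$4\delta=240Hr\,\eps_H\ll\eps\,H^{1-1/s}(\log H)^{1/s}.$$
It is therefore enough to find $S$ with gaps at least $\eps_H$ such that $\min_{n\in S}\|n\theta\|\le4\delta$ for all $\theta\in E\cap[0,1]$. We call the intervals $b^m[1/6,2/3]$ {\it windows}. Numbers in different windows have ratio at least $5/2$.

\medskip
\noindent{\bf Step 1. Reduction to short intervals.}
Let $Q=\lceil1/\delta\rceil$, and put into $S$ one multiple $n^*$ of $Q!$ which lies in a window. It remains to deal with the points of $E$ in the compact set
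$$X=\{\theta\in[0,1]:\|n^*\theta\|\ge\delta\}.$$
A point $\theta_0\in X$ is not a rational with denominator at most $Q$. So there is $K=K(\theta_0)$ such that every real number is within $\delta$, modulo $1$, of one of $0,\theta_0,\dots,K\theta_0$. Let $U$ be the open interval with centre $\theta_0$ and radius $\delta/(K+1)$.

Given real numbers $\lambda>0$ and $y$, we can choose an integer $q=q(\lambda,y)$ of the form $\lceil\lambda\rceil+i$, $0\le i\le K$, with $\|(q-\lambda)\theta_0-y\|\le\delta$. Then
\begin{equation}\label{shift}
0\le q-\lambda\le K+1,\qquad \|q\theta-\lambda\theta-y\|\le2\delta\quad\text{for all }\theta\in U.
\end{equation}
Finitely many of the intervals $U$ cover $X$. We treat them one after another, using for each only windows beyond those already used. From now on $U$ is fixed.

\medskip
\noindent{\bf Step 2. A random set.}
Let $n_0>H$ be large, and let $T$ be a multiple of $J(L+1)$, to be chosen after $n_0$. For $n_0\le n<n_0+T$, $j\in\J$ and $p\in\P_j$ put
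$$\lambda_{n,j,p}=\frac{b^n-b^{n-j}}p=b^n\frac{\rho_j}p\in b^{n-H}[0.225,\,0.5].$$
Choose $a_{n,j,p}\in\{0,\dots,p-1\}$ uniformly and independently, and let
$$q_{n,j,p}=q(\lambda_{n,j,p},\,a_{n,j,p}/p).$$
By \eqref{shift} these integers differ from the $\lambda_{n,j,p}$ by at most $K+1$. Hence, if $n_0$ is large enough, the following holds for every $T$ and every choice of the $a_{n,j,p}$: the integer $q_{n,j,p}$ lies in the unused window $b^{n-H}[1/6,2/3]$, and by Lemma \ref{separate} the logarithms of any two of these integers differ by at least $\eps_H$.

\medskip
\noindent{\bf Step 3. A single point.}
Fix $\theta'\in E$. Split the integers of $[n_0,n_0+T)$ into $T/(L+1)$ arithmetic progressions with difference $J$ and $L+1$ terms each. By Lemma \ref{pigeon} and the choice of $r$, each progression contains at least $8(L+1)\log b$ pairs $m<n$ with $\|(b^n-b^m)\theta'\|\le r$, and for these $n-m\in\J$. So there are at least $8T\log b$ pairs $(n,j)$ with $\|(b^n-b^{n-j})\theta'\|\le r$.

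For such a pair and any $p\in\P_j$, the number $\lambda_{n,j,p}\theta'$ is within $r/p\le\delta$ of a multiple of $1/p$. Thus the event
\begin{equation}\label{success}
\|\lambda_{n,j,p}\theta'+a_{n,j,p}/p\|\le\delta
\end{equation}
has probability at least $1/p>1/(2P)$. These events are independent, and $|\P_j|\ge P/2$. The probability that \eqref{success} fails for all $(n,j,p)$ is therefore at most
$$\exp\Big(-8T\log b\cdot\frac P2\cdot\frac1{2P}\Big)=b^{-2T}.$$

\medskip
\noindent{\bf Step 4. All points.}
Divide $[0,1]$ into $\lceil b^{n_0+T}/r\rceil$ equal intervals. From each one that meets $E\cap U$ pick a point $\theta'$ of $E\cap U$. For large $T$ we have $\lceil b^{n_0+T}/r\rceil\,b^{-2T}<1$. So the $a_{n,j,p}$ can be chosen in such a way that every picked point satisfies \eqref{success} for some $(n,j,p)$.

Let $\theta\in E\cap U\cap[0,1]$. Take a picked point $\theta'$ with $|\theta-\theta'|\le rb^{-n_0-T}$, and a corresponding triple $(n,j,p)$. Since $\lambda_{n,j,p}\le b^{n_0+T}/P$, we have $\lambda_{n,j,p}|\theta-\theta'|\le\delta$. Together with \eqref{shift} and \eqref{success} this gives $\|q_{n,j,p}\theta\|\le4\delta$. We add all the $q_{n,j,p}$ to $S$ and pass to the next interval $U$.
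\end{proof}

\subsection{The local form of the problem of Erd\H{o}s}

The order $\eps$ is the best that could hold in the theorem of Peres and Schlag, see \cite{PS}. It is natural to ask whether it can be attained term by term, that is, whether every increasing sequence admits a $\theta$ with $\|n_k\theta\|\gg\gap(n_k)$. For the squares this would give $\liminf q\|q^2\theta\|>0$, which would improve (C). The answer is negative, although every larger power of the gap is attainable.

\begin{thm}\label{local}
For an increasing sequence $n=(n_k)$ of positive integers let $\eps_k$ be the local gap of $n_k$ in $\{n_1,n_2,\dots\}$. The following hold:
\begin{enumerate}
\item For every $A>1$ and every such sequence, $\Bad(n,(\eps_k^A))$ has Hausdorff dimension $1$.
\item Let $\psi:(0,1]\to(0,\infty)$ be nondecreasing. Suppose that for each $\gamma>0$ one has $\psi(\eps)\ge\eps(\log(1/\eps))^{-\gamma}$ for all small $\eps$. Then there is a sequence for which $\Bad(n,(\psi(\eps_k)))$ is empty. In particular this holds for $\psi(\eps)=\eps$.
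\end{enumerate}
\end{thm}
\begin{proof}
(1). We have $n_{k+1}/n_k\ge e^{\eps_k}\ge1+\eps_k$. Use \eqref{block} and Theorem \ref{dim} with $\tau=1/A$.

(2). We claim that for each $c>0$ there is a finite set $S_c\subseteq\N$ with the following property: for every $\theta\in\R$,
\begin{equation}\label{cover}
\|n\theta\|<c\,\psi(\gap_{S_c}(n))\quad\text{for some }n\in S_c.
\end{equation}
Consider the closed set
$$E=\{\theta:\|10^m\theta\|\ge c\,\psi(0.4)\text{ for all }m\ge0\}.$$
If $E$ is empty, let $S=\emptyset$ and $\eps=0.4$. Otherwise $E$ is $10$-invariant and misses $[0,10^{-v})$ for some $v\in\N$. The expansions in base $10^v$ of the fractional parts of its points omit the digit $0$. So $E$ has exponent $s=\log(10^v-1)/\log10^v<1$. Fix $0<\gamma<1/s-1$. For small $\eps\le0.4$ we have $\eps(\log(1/\eps))^{-\gamma}<c\,\psi(\eps)$, by the hypothesis on $\psi$ applied with $\gamma/2$. Let $S$ be given by Theorem \ref{thick} for such an $\eps$.

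In both cases the open sets $\{\|n\theta\|<c\,\psi(\eps)\}$, $n\in S$, and $\{\|10^m\theta\|<c\,\psi(0.4)\}$, $m\ge0$, cover the circle. By compactness we need only $m\le m_0$. Put $S_c=S\cup\{1,10,\dots,10^{m_0}\}$. The logarithmic distance from a power of $10$ to any window is at least $\log(3/2)>0.4$. Thus in $S_c$ the powers of $10$ have gaps at least $0.4$, and the elements of $S$ have gaps at least $\eps$. Since $\psi$ is nondecreasing, the claim follows.

Property \eqref{cover} passes to each dilate $MS_c$, $M\in\N$, as one sees by applying it to $M\theta$. Choose $M_i\in\N$ with $\min M_{i+1}S_{1/(i+1)}\ge3\max M_iS_{1/i}$, and let $(n_k)$ enumerate $\bigcup_iM_iS_{1/i}$. Taking this union changes no local gap, because $\log3>1$. Hence $\liminf\|n_k\theta\|/\psi(\eps_k)=0$ for every $\theta$.
\end{proof}

\begin{rem}
The sequence in Theorem \ref{local}(2) combines gaps of very different sizes. So it does not show that the order $\eps$ fails for sequences with $n_{k+1}/n_k\ge1+\eps$. What Theorem \ref{thick} shows is that no proof of that order can allow $\theta$ to be confined to a prescribed proper $10$-invariant set, however close to $1$ its dimension may be.
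\end{rem}

\section{Appendix}

Here we prove Theorem \ref{dim}. The argument counts surviving intervals, as in the theory of generalised Cantor sets of Badziahin and Velani \cite{BV}.

\begin{proof}[Proof of Theorem \ref{dim}]
Discarding finitely many terms, we may assume that $t_k\ge1$. Let $D=D_\tau(t,\delta)$ and fix $\sigma\in(\tau,1)$. Take $0<c\le1/4$ so small that
\begin{equation}\label{small}
2^\sigma\Big(15Dc^\tau\sum_{\ell\ge1}2^{-(\sigma-\tau)\ell}+3c\Big)\le2-2^\sigma .
\end{equation}
Put $O_k=\{\theta:\|t_k\theta-\eta_k\|<c\delta_k\}$ and $G=[0,1]\setminus\bigcup_kO_k$. Since $G\subseteq\Bad(t,\delta,\eta)$, it suffices to prove that $G$ has dimension at least $\sigma$. Suppose not. Then $G$ is covered by a countable family of open intervals $V$ with $\sum_V|V|^\sigma\le c$.

By an interval of {\it level} $m$ we mean a closed dyadic subinterval of $[0,1]$ of length $2^{-m}$. Define integers $m(V)\ge1$, $j_k\ge0$ and $\ell_k\ge1$ by
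$$2^{-m(V)}\le|V|<2^{1-m(V)},\qquad 2^{j_k}\le t_k<2^{j_k+1},\qquad 2^{-\ell_k}\le c\delta_k<2^{1-\ell_k},$$
and put $m_k=j_k+\ell_k$. Each $V$ meets at most $3$ intervals of level $m(V)$. An interval of level $j_k$ meets at most $3$ components of $O_k$, and each component has length less than $4\cdot2^{-m_k}$. So at most $15$ of its subintervals of level $m_k$ meet $O_k$.

Let $\A_0=\{[0,1]\}$. Let $\A_m$ consist of those halves of members of $\A_{m-1}$ which meet no $O_k$ with $m_k=m$ and no $V$ with $m(V)=m$. Write $a_m=|\A_m|$. We show by induction that $a_m\ge2^\sigma a_{m-1}$.

The induction hypothesis gives $a_j\le2^{-\sigma(m-1-j)}a_{m-1}$ for $0\le j<m$. The indices $k$ with $m_k=m$ and $\ell_k=\ell$ lie in one dyadic block and have $\delta_k\ge2^{-\ell}/c$. So there are at most $D(c2^\ell)^\tau$ of them. The number of halves lost because of the sets $O_k$ is thus at most
$$15\sum_{k:\,m_k=m}a_{j_k}\le15\cdot2^\sigma a_{m-1}\,Dc^\tau\sum_{\ell\ge1}2^{-(\sigma-\tau)\ell}.$$
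There are at most $c2^{\sigma m}\le c2^\sigma a_{m-1}$ intervals $V$ with $m(V)=m$, and each of them removes at most $3$ halves. By \eqref{small},
$$a_m\ge2a_{m-1}-(2-2^\sigma)a_{m-1}=2^\sigma a_{m-1}.$$

In particular every $\A_m$ is nonempty. By compactness some point belongs to a member of $\A_m$ for every $m$. This point lies in $G$ but in no $V$, a contradiction.
\end{proof}

\end{document}
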